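\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}

\title{Polynomials on the triangles of a dense graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polynomial $P(x,y,z)$ of bounded degree, over a finite field of large characteristic, is equidistributed on the triangles of every graph with many triangles, unless it has one of three explicit forms. Each of these forms is an obstruction.
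\end{abstract}

\section{Introduction and notation}

Let $\F$ be a finite field with $q$ elements. This paper is about the following hypergraph form of the Elekes--R\'onyai problem.

\begin{question}\label{q1}
Which polynomials $P \in \F[x,y,z]$ have the following property? Whenever a tripartite graph on three copies of $\F$ has $\gg q^3$ triangles, the values of $P$ at those triangles are almost uniformly distributed in $\F$.
\end{question}

Over $\F_p$, no polynomial $a(y,z)+b(x,z)+c(x,y)$ qualifies, since we may take as edges the pairs at which $a$, $b$ or $c$ lies in a suitable short interval. Specialising to $P = Q(x-y,y-z)$ leads to a question in Ramsey theory.

\begin{question}\label{q2}
Let $Q \in \Z[u,v]$ be a general polynomial of degree at least $3$. Must every colouring of $\F_p$ with a bounded number of colours contain many monochromatic quadruples $(u,v,u+v,Q(u,v))$?
\end{question}

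In two variables, the place of the set of triangles is taken by a product $A \times B$. This case was studied over the reals by Elekes and R\'onyai \cite{er}. Over finite fields, following work of Bukh and Tsimerman \cite{bt}, Tao \cite[Theorem 1]{tao} proved the following.

\begin{theorem}[Tao]
Let $P \in \F[x,y]$ have degree at most $d$, and let the characteristic of $\F$ be large in terms of $d$. Unless $P = h(a(x)+b(y))$ or $P = h(a(x)b(y))$ for some polynomials $h,a,b$, we have $|P(A,B)| \gg_d q$ whenever $|A||B| \geq C_d q^{2-1/8}$.
\end{theorem}

There are extensions to Cartesian products of more sets, for instance \cite{rst} over the reals and \cite{ac} over finite fields. Triangles present a different difficulty. In two variables, the Cauchy--Schwarz inequality produces four values $P(x_i,y_j)$ of four parameters. These usually fill a dense subset of $\F^4$, to which Tao's algebraic regularity lemma applies. For triangles it produces eight values $P(x_i,y_j,z_k)$ of six parameters, and these never fill a dense subset of $\F^8$. There is a regularity lemma for hypergraphs, due to Chevalier and Levi \cite{cl}, but it concerns definable sets, and we must deal with $P^{-1}(A)$ for an arbitrary $A \subset \F$.

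We answer Question \ref{q1} in large characteristic, up to a finite extension of the field.

\begin{definition}\label{exc}
A polynomial $P \in \F[x,y,z]$ is \emph{exceptional} if one of the following identities holds, with polynomials defined over the algebraic closure of $\F$.
\begin{itemize}
\item[(E1)] $P = h(R(x,y,z))$, where $\deg h \geq 2$.
\item[(E2)] $h(P) = a(y,z)+b(x,z)+c(x,y)$, where $\deg h \geq 1$.
\item[(E3)] $P - r = a(y,z)\,b(x,z)\,c(x,y)\,R(x,y,z)^m$, where $r$ is a constant and $m \geq 2$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
For every $d$ there are $C_d, c_d > 0$ with the following property. Let $\F$ have characteristic at least $C_d$, and let $P \in \F[x,y,z]$ have degree at most $d$. Then either $P$ is exceptional, by an identity in which all degrees are at most $C_d$, or
\begin{equation}\label{main-eq}
\Big| \E_{x,y,z \in \F}\, f_1(y,z) f_2(x,z) f_3(x,y) \big( g(P(x,y,z)) - \E g \big) \Big| \leq C_d\, q^{-c_d}
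\end{equation}
for all $1$-bounded functions $f_1,f_2,f_3 : \F^2 \to \C$ and $g : \F \to \C$.
\end{theorem}

Thus if $P$ is not exceptional and a graph has $\delta q^3$ triangles, then the distribution of $P$ on the triangles is within $O_d(\delta^{-1}q^{-c_d})$ of uniform in total variation. Conversely, each of (E1), (E2) and (E3) makes \eqref{main-eq} fail over suitable extensions of $\F$; see \S\ref{applications}.

The theorem also holds for rational functions $P$ which are not polynomials, and we prove the two versions together. For such $P$ we omit the poles from the average and adapt Definition \ref{exc} as follows. In (E1) both $h$ and $R$ may be rational, in (E2) the functions $a,b,c$ may be rational, and in (E3) we replace $P-r$ by its numerator.

\begin{corollary}\label{cor}
Let $\ell_1,\ell_2,\ell_3 \in \Z[u,v]$ be pairwise non-proportional linear forms. Let $Q \in \Z[u,v]$ have degree $d \geq 3$. Suppose that its leading form is squarefree, is divisible by none of the $\ell_i$, and is not a linear combination of $\ell_1^d,\ell_2^d,\ell_3^d$. Then, for all $1$-bounded functions on $\F_p$,
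\[
\E_{u,v} f_1(\ell_1)f_2(\ell_2)f_3(\ell_3)\,g(Q) = \big(\E_{u,v} f_1(\ell_1)f_2(\ell_2)f_3(\ell_3)\big)\,\E g + O_{Q,\ell_1,\ell_2,\ell_3}(p^{-c_d}).
\]
\end{corollary}

This gives a positive answer to Question \ref{q2}. For example, take $Q = u^3+u^2v+v^3$ and let $p$ be large. Every $r$-colouring of $\F_p$ contains $\gg_r p^2$ monochromatic quadruples $(u,v,u+v,Q)$, and also $\gg_r p^2$ monochromatic quadruples $(u,v,uv,Q)$. Every set of density $\alpha$ contains $\gg_\alpha p^2$ quadruples $(u,u+v,u+2v,Q)$. The choice $Q=uv$, familiar from Hindman's problem, gives an exceptional polynomial and is not covered.

Our proof gives no explicit value for $c_d$. It uses the fact that the eight values above have more than four degrees of freedom, and it does not extend as it stands to polynomials in four variables.

The language for the proof is introduced in \S\ref{counting}. In \S\ref{structure} we state four propositions and deduce Theorem \ref{main} from them. They are proved in \S\S\ref{saturation}--\ref{roots}.

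\medskip
\emph{Notation.} We write $\E$ for an average over a finite set. A function is \emph{$1$-bounded} if it has modulus at most $1$. Subscripts $x,y,z$ denote partial derivatives. We put $\Omega := \{0,1\}^3$, and abbreviate $(w_\omega)_{\omega \in I}$ to $w_I$ for $I \subset \Omega$. An irreducible polynomial in $x,y,z$ is \emph{mixed} if it involves all three variables.

\section{Counting configurations}\label{counting}

\emph{Passing to characteristic zero.} As in \cite{tao}, we obtain uniformity from an ultraproduct. Let $\F_n$ be finite fields, of orders $q = q_n$, whose characteristics tend to infinity. Fix a non-principal ultrafilter, and say that a statement holds for \emph{most} $n$ if it holds on a member of it. The ultraproduct $\K$ of the $\F_n$ has characteristic zero and the cardinality of the continuum. We may therefore identify its algebraic closure with $\C$.

A \emph{variety} is a geometrically irreducible quasi-projective variety over $\K$. A variety $Y$ comes from a sequence of varieties over the $\F_n$, defined by boundedly many polynomials of bounded degree. For most $n$ these are geometrically irreducible and have the same dimension as $Y$; similar statements hold for morphisms and their fibres \cite{vds,tao}. We write $\E_Y$ for the average over the $\F_n$-points, and usually suppress $n$. A \emph{bounded function} is a sequence of complex-valued functions bounded independently of $n$. A sequence of numbers is \emph{negligible} if, for some fixed $c>0$, it is $O(q^{-c})$ for most $n$. We write $\approx$ for equality up to a negligible error.

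The Lang--Weil theorem \cite{lw} says that a geometrically irreducible variety of dimension $e$ over $\F_n$ has $(1+O(q^{-1/2}))q^e$ points. The constant depends only on the ambient dimension and on the number and degrees of the defining polynomials. Any algebraic set of dimension $e$ has $O(q^e)$ points, with the same uniformity. In particular, replacing $Y$ by a dense open subset changes the average of a bounded function negligibly, and we do this freely.

\begin{lemma}\label{push}
Let $\pi : Y \dashrightarrow X$ be a dominant rational map of varieties, with $\K(X)$ algebraically closed in $\K(Y)$. Then $\E_Y\, \phi \circ \pi \approx \E_X\, \phi$ for every bounded function $\phi$.
\end{lemma}
\begin{proof}
In characteristic zero the hypothesis means that the generic fibre is geometrically irreducible. After shrinking $X$ and $Y$, every fibre is geometrically irreducible of dimension $\dim Y - \dim X$. Apply the Lang--Weil theorem to the fibres.
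\end{proof}

\emph{Configurations.} A \emph{configuration} is a variety $Y$ together with eight regular functions $w_\omega$, $\omega \in \Omega$. We write $Z(Y) \subset \A^8$ for the closure of the image of $w := w_\Omega$. For bounded functions $g_\omega$ on $\F_n$ we put
\[ \Lambda_Y\big((g_\omega)_{\omega}\big) := \E_Y \prod_{\omega \in \Omega} g_\omega(w_\omega). \]
Two configurations $Y,Y'$ are \emph{equivalent} if $\Lambda_Y \approx \Lambda_{Y'}$ for every choice of the $g_\omega$.

The basic example is the \emph{cube} $Y_P$ of a function $P \in \K(x,y,z)$. Its functions are
\[ w_{ijk} := P(x_i,y_j,z_k), \]
and its variety is the open subset of $\A^6$, with coordinates $x_0,x_1,y_0,y_1,z_0,z_1$, on which these are all defined.

\begin{definition}
Let $Y$ be a configuration. Suppose that $w_B$ is a transcendence basis of $\C(w)$, and put $A := \Omega \setminus B$. There are unique rational functions $v_{i\kappa}$ on $Z(Y)$ such that
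\begin{equation}\label{v-def}
dw_\kappa = \sum_{i \in B} v_{i\kappa}\, dw_i \qquad (\kappa \in A).
\end{equation}
We say that $Y$ is \emph{saturated} if, for every such $B$, each $v_{i\kappa}$ is algebraic over $\C(w_A,w_i)$.
\end{definition}

Finally, a \emph{root-counting function} is a bounded function of the form
\[ t \mapsto \#\{ s \in \F_n : H(t,s) = 0\}, \]
where $H \in \K[t,s]$ is monic in $s$.

\section{Structure of the main argument}\label{structure}

The first ingredient enlarges a configuration without changing what it counts.

\begin{proposition}[Saturation lemma]\label{sat}
Every configuration $Y$ is equivalent to a saturated configuration $Y^*$ with $Z(Y^*) \supset Z(Y)$.
\end{proposition}

The second is purely algebraic. Saturation forces any relation among the $w_\omega$ to be additive in suitable coordinates, and the cube of a non-exceptional function satisfies no relation of that kind.

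\begin{proposition}[Independence lemma]\label{indep}
Suppose that $P \in \K(x,y,z)$ is not exceptional, and that $Y$ is a saturated configuration with $Z(Y) \supset Z(Y_P)$. Then, on $Y$, the function $w_{111}$ is transcendental over the field generated by the other seven.
\end{proposition}

This independence lets us exchange an arbitrary function for an algebraic one.

\begin{proposition}[Replacement lemma]\label{replace}
Let $Y$ be a configuration on which $w_{111}$ is transcendental over the field generated by the other $w_\omega$. If $\Lambda_Y((g_\omega)_\omega)$ is not negligible, then it remains non-negligible when $g_{111}$ is replaced by a suitable root-counting function.
\end{proposition}

After seven such exchanges we can evaluate the average.

\begin{proposition}[Counting lemma]\label{count}
Suppose that $P \in \K(x,y,z)$ is not exceptional, that $g_{000}$ is bounded with mean zero, and that the other $g_\omega$ are root-counting functions. Then $\Lambda_{Y_P}((g_\omega)_\omega)$ is negligible.
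\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails for some $d$. For each $n$, take a counterexample $\F_n$, $P_n$, $f_1,f_2,f_3,g$ to the statement with $C_d = n$ and $c_d = 1/n$. The $P_n$ define a function $P$ over $\K$. It is not exceptional: the algebraic closure of $\K$ embeds in the ultraproduct of the fields $\overline{\F_n}$, so an identity for $P$ would give one of the same degree for most $P_n$. The left-hand side of \eqref{main-eq} is not negligible.

By three applications of the Cauchy--Schwarz inequality, the eighth power of this left-hand side is at most $|\Lambda_{Y_P}((g_\omega)_\omega)|$. Here $g_\omega$ is $g - \E g$ or its complex conjugate, according to the parity of $\omega_1+\omega_2+\omega_3$. This average is therefore not negligible.

By Propositions \ref{sat} and \ref{indep}, the cube $Y_P$ is equivalent to a configuration satisfying the hypothesis of Proposition \ref{replace}. So the conclusion of that proposition holds for $Y_P$, for any bounded functions $g_\omega$. The symmetries $x_0 \leftrightarrow x_1$, $y_0 \leftrightarrow y_1$ and $z_0 \leftrightarrow z_1$ act transitively on $\Omega$, so it holds equally at every other vertex. Apply it in turn at the seven vertices other than $000$. The resulting average is not negligible, contrary to Proposition \ref{count}.
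\end{proof}

\section{Proof of the saturation lemma}\label{saturation}

\emph{Chains.} Let $Y$ be a configuration and let $\Omega = I \sqcup J$ be a partition. Choose varieties $X_\alpha$ and $X_\beta$ whose function fields are the algebraic closures of $\K(w_I)$ and $\K(w_J)$ inside $\K(Y)$. After shrinking, we may suppose that $Y$ is smooth and that we have smooth surjective morphisms
\[ \alpha : Y \to X_\alpha, \qquad \beta : Y \to X_\beta \]
with geometrically irreducible fibres, such that $w_I$ factors through $\alpha$ and $w_J$ through $\beta$.

Let $Y_j$ be the set of chains $(\eta_0,\dots,\eta_j) \in Y^{j+1}$ such that
\[ \beta(\eta_0) = \beta(\eta_1), \quad \alpha(\eta_1) = \alpha(\eta_2), \quad \beta(\eta_2) = \beta(\eta_3), \quad \dots. \]
Each projection $Y_j \to Y_{j-1}$ is a base change of $\alpha$ or $\beta$. Hence $Y_j$ is smooth and geometrically irreducible.

Let $\Pi_\alpha$ and $\Pi_\beta$ be the orthogonal projections on $L^2(Y(\F_n))$ which average over the fibres of $\alpha$ and $\beta$. By the Lang--Weil theorem, the fibres of each map all have the same size up to a factor $1+O(q^{-1/2})$. So, for fixed $j$ and bounded $\phi,\psi$,
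\begin{equation}\label{chain}
\E_{Y_j}\, \phi(\eta_0)\overline{\psi(\eta_j)} \approx \langle \phi, \Pi_\beta\Pi_\alpha\Pi_\beta \cdots \psi \rangle,
\end{equation}
with $j$ projections on the right.

We make $Y_2$ into a configuration by using the functions $w_I(\eta_0)$ and $w_J(\eta_2)$. It contains the constant chains, so $Z(Y_2) \supset Z(Y)$.

\begin{lemma}\label{three}
The configurations $Y$ and $Y_2$ are equivalent.
\end{lemma}
\begin{proof}
We first show that the distribution of the endpoints of a chain eventually stabilises. This is the kind of argument used for chains of rational curves; compare Koll\'ar \cite{kollar}.

Let $R_j$ be the closure of the image of $Y_{2j}$ under the map $(w_I(\eta_0),w_I(\eta_{2j}))$. Repeating the last entry twice embeds $Y_{2j}$ in $Y_{2j+2}$, compatibly with these maps. So the $R_j$ form an increasing sequence of irreducible varieties, and they equal some fixed $R$ for all large $j$. For such $j$ let $L_j$ be the algebraic closure of $\K(R)$ in $\K(Y_{2j})$. It is a finite extension of $\K(R)$.

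Consider the local ring of $Y_{2j+2}$ along $Y_{2j}$. It contains $\K(R)$, because $Y_{2j}$ dominates $R$. It is integrally closed, because $Y_{2j+2}$ is smooth. It therefore contains $L_{j+1}$, and reduction to the residue field $\K(Y_{2j})$ gives an embedding $L_{j+1} \to L_j$ over $\K(R)$. The degrees cannot decrease forever, so for some $j \geq 1$ this embedding is an isomorphism. Fix such a $j$. Applying Lemma \ref{push} to a model of $L_j$, we see that every bounded function on $R$ has the same average over $Y_{2j}$ as over $Y_{2j+2}$, up to a negligible error.

Now put
\[ \phi := \prod_{\omega \in I} g_\omega(w_\omega), \qquad \psi := \prod_{\omega \in J} \overline{g_\omega(w_\omega)}, \qquad S := \Pi_\alpha\Pi_\beta\Pi_\alpha. \]
We have $\Pi_\alpha\phi = \phi$ and $\Pi_\beta\psi = \psi$, and $S$ is self-adjoint with spectrum in $[0,1]$. Let $\nu$ be the spectral measure of $\phi$ with respect to $S$; it has bounded mass. The previous paragraph and \eqref{chain} give
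\[ \int \lambda^j(1-\lambda)\, d\nu(\lambda) = \langle S^j\phi,\phi\rangle - \langle S^{j+1}\phi,\phi\rangle \approx 0. \]
Since $\lambda(1-\lambda)^2 \leq (\lambda^j(1-\lambda))^{1/j}$ on $[0,1]$, H\"older's inequality shows that
\[ \|\Pi_\beta(1-S)\phi\|_2^2 = \int \lambda(1-\lambda)^2\, d\nu(\lambda) \approx 0. \]
Finally, using \eqref{chain} once more,
\[ \Lambda_Y - \Lambda_{Y_2} \approx \langle \phi,\psi\rangle - \langle S\phi,\psi\rangle = \langle \Pi_\beta(1-S)\phi,\psi\rangle \approx 0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{sat}]
Among the configurations $Y^*$ equivalent to $Y$ with $Z(Y^*) \supset Z(Y)$, choose one for which $\dim Z(Y^*)$ is largest. Rename it $Y$, and put $Z := Z(Y)$. By Lemma \ref{three} and irreducibility, $Z(Y_2) = Z$ for every partition of $\Omega$.

Let $A$ and $B$ be as in \eqref{v-def}, let $i \in B$, and use the partition $I = A \cup \{i\}$, $J = B \setminus \{i\}$. There is a dense open set $U \subset Y(\C)$ such that, for $\eta \in U$,
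\begin{itemize}
\item $Z$ is smooth at $w(\eta)$, with $w_B$ as local coordinates, and
\item some tangent vector $\xi$ to the fibre of $\beta$ at $\eta$ has $dw_i(\xi) = 1$.
\end{itemize}
The second condition can be arranged because $w_i$ is transcendental over $\K(X_\beta)$. Note that $dw_J(\xi) = 0$, and so $dw_\kappa(\xi) = v_{i\kappa}(\eta)$ for $\kappa \in A$.

Suppose that $\eta,\eta' \in U$ and $\alpha(\eta) = \alpha(\eta')$. If $\beta(\eta_0) = \beta(\eta)$ then $(\eta_0,\eta,\eta') \in Y_2$. Hence
\[ \eta_0 \mapsto (w_I(\eta_0), w_J(\eta')) \]
maps the fibre of $\beta$ through $\eta$ into $Z$. It sends $\eta$ to $w(\eta')$. It sends $\xi$ to a tangent vector whose coordinates are $0$ on $J$, $1$ at $i$, and $v_{i\kappa}(\eta)$ at $\kappa \in A$. Comparing with \eqref{v-def} at $w(\eta')$, we find that $v_{i\kappa}(\eta) = v_{i\kappa}(\eta')$. Thus $v_{i\kappa}$ is constant on the general fibre of $\alpha$, and so it is algebraic over $\C(w_I)$.
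\end{proof}

\section{Some results on additive relations}\label{algebra}

In this section we work over $\C$, and $P$ is not exceptional. In particular, none of $P_x,P_y,P_z$ vanishes identically, since otherwise (E2) would hold.

\begin{lemma}\label{basic}
The field $\C(P)$ is algebraically closed in $\C(x,y,z)$. For every $r \in \C$ the numerator of $P-r$ has mixed factors, and their multiplicities have greatest common divisor $1$.
\end{lemma}
\begin{proof}
By theorems of Gordan and Noether \cite[\S 1.2]{schinzel}, a subfield of $\C(x,y,z)$ of transcendence degree one over $\C$ has the form $\C(R)$, where $R$ may be taken to be a polynomial if the subfield contains a non-constant polynomial. Apply this to the algebraic closure of $\C(P)$. We obtain $P = h(R)$, and $h$ is a polynomial if $P$ and $R$ are. Since (E1) fails, $\deg h = 1$. The second assertion is a restatement of the failure of (E3).
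\end{proof}

The next lemma says that no change of coordinate with algebraic derivative turns $P$ into a sum of functions of two variables.

\begin{lemma}\label{no-relation}
There is no non-zero algebraic function $f$ of one variable such that
\begin{equation}\label{pde}
\partial_y\partial_z\big(f(P)P_x\big) = 0
\end{equation}
on a non-empty open subset of $\C^3$.
\end{lemma}
\begin{proof}
Suppose that $f$ is such a function. By Lemma \ref{basic}, the minimal polynomial of $f(P)$ over $\C(P)$ remains irreducible over $\C(x,y,z)$. Hence \eqref{pde} holds for every branch of $f$, wherever it is defined.

Fix $r \in \C$, and let $\sum_e c_e(t-r)^e$ be the Puiseux series of a branch of $f$ at $r$. Let $D$ be a mixed factor of the numerator of $P-r$, of multiplicity $\mu$. Near a general point of $\{D=0\}$ we can write $P-r = s^\mu$, where $s$ is $D$ times a holomorphic unit. Since $D$ divides none of its partial derivatives, $s_xs_ys_z \neq 0$ there. On a sector put
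\[ \varphi(s) := \mu s^{\mu-1} f(r+s^\mu) = \mu\sum_e c_e s^{\mu(e+1)-1}. \]
Then $f(P)P_x = \varphi(s)s_x$, and \eqref{pde} becomes
\[ s_xs_ys_z\, \varphi'' + (s_xs_{yz}+s_ys_{xz}+s_zs_{xy})\, \varphi' + s_{xyz}\, \varphi = 0. \]
Restrict this to a curve transverse to $\{D=0\}$, parametrised by $s$. We get a linear differential equation with no singularity at $s=0$, so $\varphi$ is holomorphic there. Thus $\mu(e+1)$ is a positive integer whenever $c_e \neq 0$. The possible values of $\mu$ have greatest common divisor $1$, so $e$ is a non-negative integer.

It follows that $f$ has neither branch points nor poles in $\C$, so it is a polynomial. If $h' = f$ then $\partial_x\partial_y\partial_z h(P) = 0$. The alternating sum of $h(P)$ over the vertices of a box therefore vanishes. Fixing one vertex at a general point, we obtain (E2), a contradiction.
\end{proof}

\begin{lemma}\label{five}
Any five of the functions $w_\omega$ on the cube $Y_P$ are algebraically independent.
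\end{lemma}
\begin{proof}
Suppose that $w_\Sigma$ is dependent, where $|\Sigma| = 5$. Choose non-zero $(c_\omega)_{\omega \in \Omega}$, supported on $\Sigma$, with $\sum c_\omega = 0$ and $\sum c_\omega\omega = 0$. For $i<j$ put $\gamma_{ij} := \sum c_\omega\omega_i\omega_j$. If all three $\gamma_{ij}$ vanished then $c_\omega$ would be proportional to $(-1)^{\omega_1+\omega_2+\omega_3}$, which has full support. By symmetry we may assume that $\gamma_{12} \neq 0$.

Write $P_1,P_2,P_3$ for $P_x,P_y,P_z$, and similarly for second derivatives. Substitute
\[ (x_0,y_0,z_0) = (x,y,z), \qquad (x_1,y_1,z_1) = (x,y,z) + \varepsilon\Big(\frac{p_1}{P_1},\frac{p_2}{P_2},\frac{p_3}{P_3}\Big), \]
where $p_1,p_2,p_3$ are new variables. With $\sigma_{ij} := P_{ij}/(P_iP_j)$, Taylor's theorem gives
\[ w_\omega = P + \sum_i \omega_i\big(\varepsilon p_i + \tfrac12\varepsilon^2p_i^2\sigma_{ii}\big) + \varepsilon^2\sum_{i<j}\omega_i\omega_j\, p_ip_j\sigma_{ij} + O(\varepsilon^3). \]
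A plane contains at most four vertices of the cube, so $\Sigma$ contains an affine basis. Suitable linear combinations of the functions $w_\Sigma$, with coefficients depending only on $\varepsilon$, therefore converge locally uniformly as $\varepsilon \to 0$ to
\[ P, \quad p_1, \quad p_2, \quad p_3, \quad \sum_{i<j}\gamma_{ij}\,p_ip_j\sigma_{ij}. \]
The wedge product of the five differentials vanishes for each $\varepsilon$, and hence in the limit. Taking the coefficient of $p_1p_2$, we get $dP \wedge d\sigma_{12} = 0$.

Locally, then, $\sigma_{12} = \sigma(P)$ for a holomorphic function $\sigma$. Let $f$ be a non-zero solution of $f' + \sigma f = 0$. Then
\[ \partial_y\big(f(P)P_x\big) = f'(P)P_xP_y + f(P)P_{xy} = 0. \]
For fixed general $x$ and $z$, this says that $f(P(x,y,z))$ is a constant multiple of $1/P_x(x,y,z)$. So $f$ is algebraic, and we have contradicted Lemma \ref{no-relation}.
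\end{proof}

\begin{proof}[Proof of Proposition \ref{indep}]
Put $Z := Z(Y)$. Since $Z \supset Z(Y_P)$, Lemma \ref{five} shows that any five coordinates are algebraically independent on $Z$. Choose a transcendence basis $w_B$ with $B$ containing the face $\{\omega_1 = 1\}$. Its complement $A$ lies in the opposite face, and $|A| \leq 3$. Write $v_i := (v_{i\kappa})_{\kappa \in A}$. If the proposition is false then $A$ is non-empty and $v_{111} \neq 0$, so let us assume this.

\medskip
\emph{Commuting vector fields.} We work near a general point $o \in Z$, and put $t_i := w_i(o)$. By saturation we can write $v_i = v_i(w_A,w_i)$, where $v_i(\zeta,t)$ is holomorphic and algebraic near $(w_A(o),t_i) \in \C^A \times \C$. For each $t$ near $t_i$, this defines a vector field
\[ V_i(t) := \sum_{\kappa \in A} v_{i\kappa}(\zeta,t)\frac{\partial}{\partial\zeta_\kappa} \]
on an open subset of $\C^A$. These vector fields have two properties.

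First, any three of them, with distinct indices, span $\C^A$ at each point near $w_A(o)$. Indeed, suppose that a non-zero covector annihilated $v_i,v_j,v_k$ at $o$. By \eqref{v-def} the differentials of the other five coordinates would be dependent at $o$, which is not so.

Secondly,
\begin{equation}\label{commute}
[V_i(s),V_j(t)] = 0 \qquad \text{for } i \neq j \text{ and all } s,t.
\end{equation}
To see this, regard $w_A$ as a function of the local coordinates $w_B$. Its derivative with respect to $w_i$ is $v_i(w_A,w_i)$, so the equality of mixed partial derivatives is \eqref{commute} at $(\zeta,s,t) = (w_A,w_i,w_j)$. These points fill an open set, because $|A|+2 \leq 5$.

Choose a frame from among the fields $V_i(t_i)$. Its members commute. Call a vector field \emph{constant} if its coefficients in this frame are constant. A field which commutes with a spanning set of constant fields is itself constant. By \eqref{commute}, this shows first that every $V_j(t_j)$ is constant. It then shows that every $V_i(t)$ is constant, since the $V_j(t_j)$ with $j \neq i$ span.

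Let $G(\zeta)$ be the inverse of the matrix of the frame; its entries are algebraic functions of $\zeta$. We have shown that $G(\zeta)v_i(\zeta,t)$ depends only on $t$. Multiply \eqref{v-def} by $G(w_A)$ and select a row in which $Gv_{111}$ is not identically zero. This gives an identity
\begin{equation}\label{abel}
\sum_{\kappa \in A} G_\kappa(w_A)\, dw_\kappa = \sum_{i \in B} f_i(w_i)\, dw_i
\end{equation}
near $o$ on $Z$, in which the functions $G_\kappa$ and $f_i$ are algebraic and $f_{111} \neq 0$.

\medskip
\emph{Restricting to the cube.} Some care is needed here, since $Z(Y_P)$ may lie in the singular locus of $Z$. The $G_\kappa$ are regular on a connected finite \'etale cover of a dense Zariski open subset of $\C^A$. Each $f_i$ is regular on a connected finite \'etale cover of a cofinite subset of $\C$. Let $\tilde U \to U$ be the product of these covers. The set $U \subset \C^8$ meets $Z(Y_P)$, by Lemma \ref{five}.

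The difference of the two sides of \eqref{abel} is a regular $1$-form $\theta$ on $\tilde U$. It vanishes on the smooth locus of some irreducible component $\tilde Z$ of the preimage of $Z$, and $\tilde Z$ maps onto $Z \cap U$. Let $\hat Z \to \tilde Z$ be a resolution of singularities. The pullback of $\theta$ to $\hat Z$ is identically zero, and $\hat Z$ also maps onto $Z \cap U$. Some component of $Y_P \times_Z \hat Z$ therefore dominates $Y_P$. By generic smoothness, the map $w : Y_P \to Z$ lifts holomorphically to $\hat Z$ on a small ball in $\C^6$. Thus \eqref{abel} holds on this ball, for some branches of the $G_\kappa$ and the $f_i$. The branch of $f_{111}$ is still non-zero.

The functions $w_{0jk}$ do not involve $x_1$. Taking the coefficient of $dx_1$ in \eqref{abel}, we therefore get
\[ \sum_{j,k \in \{0,1\}} f_{1jk}\big(P(x_1,y_j,z_k)\big)\, P_x(x_1,y_j,z_k) = 0. \]
Now differentiate with respect to $y_1$ and $z_1$. Only the term $j=k=1$ survives, so $f_{111}$ satisfies \eqref{pde}. This contradicts Lemma \ref{no-relation}.
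\end{proof}

\section{The replacement lemma and the counting lemma}\label{roots}

For the replacement lemma we exchange a function for a dual function, a device used for polynomial progressions by Peluse \cite{peluse}.

\begin{proof}[Proof of Proposition \ref{replace}]
Use the notation of \S\ref{saturation} with $I = \{111\}$. Put
\[ \psi := \prod_{\omega \neq 111} g_\omega(w_\omega), \qquad \Delta(t) := q\, \E_Y 1_{w_{111} = t}\, \psi. \]
The function $\Delta$ is bounded, because $w_{111}$ is not constant. If $g_{111}$ is replaced by any function $g$, the value of $\Lambda_Y$ becomes $\E_t\, g(t)\Delta(t)$.

By the hypothesis and the Cauchy--Schwarz inequality, $\E_t|\Delta(t)|^2 = \E_Y \overline{\Delta(w_{111})}\,\psi$ is not negligible. Since $\Pi_\beta\psi = \psi$, neither is $\|\Pi_\beta (\Delta(w_{111}))\|_2^2$. By \eqref{chain}, neither is
\begin{equation}\label{pair}
\E_{Y_1} \overline{\Delta(t)}\,\Delta(t'), \qquad \text{where } t := w_{111}(\eta_0),\ t' := w_{111}(\eta_1).
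\end{equation}

The function $w_{111}$ is not constant on the general fibre of $\beta$, so $t$ and $t'$ are algebraically independent on $Y_1$. By the primitive element theorem, the algebraic closure of $\K(t,t')$ in $\K(Y_1)$ is the function field of a surface $H(t,t',s) = 0$, with $H$ monic in $s$. Let $N(t,t')$ be the number of roots $s \in \F_n$. By Lemma \ref{push} and the Lang--Weil theorem, \eqref{pair} differs negligibly from
\[ \E_{t,t' \in \F_n} N(t,t')\,\overline{\Delta(t)}\,\Delta(t'). \]
For each $n$ choose $t$ so as to maximise $|\E_{t'}N(t,t')\Delta(t')|$. These choices define an element $\tau \in \K$, and $N(\tau,\cdot)$ is the required root-counting function.
\end{proof}

The counting lemma depends on a calculation with ramification.

\begin{lemma}\label{ram}
Suppose that $P$ is not exceptional, and let $M := \C(x_0,x_1,y_0,y_1,z_0,z_1)$. Let $L/M$ be generated by finitely many elements, each algebraic over one of the fields $\C(w_\omega)$ with $\omega \neq 000$. Then $\C(w_{000})$ is algebraically closed in $L$.
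\end{lemma}
\begin{proof}
Adjoining the conjugates of the generators, we may suppose that $L/M$ is Galois. Let $L_0$ be the algebraic closure of $\C(w_{000})$ in $L$. It is stable under $\operatorname{Gal}(L/M)$, and $L_0 \cap M = \C(w_{000})$ by Lemma \ref{basic}. Hence $L_0/\C(w_{000})$ is a finite Galois extension. Let $e$ be its ramification index over a point $r \in \C$.

Let $D$ be a mixed factor of the numerator of $P-r$, of multiplicity $\mu$. Consider the valuation of $M$ along the hypersurface $D(x_0,y_0,z_0) = 0$. If $\omega \neq 000$ then the three arguments of $w_\omega$ are algebraically independent on this hypersurface, because $D$ is mixed. The valuation is therefore trivial on $\C(w_\omega)$. So each generator of $L$ is a root of a monic polynomial with integral coefficients and unit discriminant, and the valuation is unramified in $L$.

An extension of the valuation to $L$ thus has value group $\Z$, and gives $w_{000}-r$ the value $\mu$. Restricting it to $L_0$, we see that $e$ divides $\mu$. By Lemma \ref{basic}, it follows that $e=1$. Since $\C$ is simply connected, $L_0 = \C(w_{000})$.
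\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
For $\omega \neq 000$, let $H_\omega$ be the polynomial defining $g_\omega$. Let $W \subset Y_P \times \A^7$ be the algebraic set given by the equations $H_\omega(w_\omega,s_\omega) = 0$. It is finite over $Y_P$, and
\[ \Lambda_{Y_P}\big((g_\omega)_\omega\big) \approx q^{-6}\sum_{W(\F_n)} g_{000}(w_{000}). \]
Split $W$ into its irreducible components over $\K$. Components of dimension less than $6$, and intersections of distinct components, contain $O(q^5)$ points. So do components which are not geometrically irreducible, since all their rational points are singular.

Each remaining component $W'$ is a variety, and $\C(W')$ is a field of the kind considered in Lemma \ref{ram}. Hence $\K(w_{000})$ is algebraically closed in $\K(W')$. Lemma \ref{push} now gives $\E_{W'}\, g_{000}(w_{000}) \approx \E g_{000} = 0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

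\section{Obstructions and applications}\label{applications}

\emph{The exceptional forms are necessary.} Fix a non-constant exceptional polynomial $P$, and suppose that the characteristic exceeds the degrees in its identity. In each case below, the left-hand side of \eqref{main-eq} is bounded away from zero as $\F$ ranges over the large extensions of a suitable finite field.

In case (E1), take $\deg h$ as large as possible. Then the generic fibre of $R$ is geometrically irreducible, so $R$ is equidistributed. The polynomial $h(s)-h(s')$ has an absolutely irreducible factor other than $s-s'$, and we assume that it is defined over $\F$. If $N(t) := \#\{s \in \F : h(s) = t\}$ then $\E N = 1$, whereas $\E N(P) \geq 2-o(1)$. Take $f_1=f_2=f_3=1$ and $g = N/\deg h$.

In case (E2), let $\psi$ be a non-trivial additive character. Take $g = \psi\circ h$, and let $f_1,f_2,f_3$ be the conjugates of $\psi(a),\psi(b),\psi(c)$. Then $f_1f_2f_3\,g(P) = 1$ identically, and $\E g = o(1)$ by Weil's bound.

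In case (E3), let $\chi$ be a multiplicative character of order $m$. Take $g(t) = \chi(t-r)$, and let $f_1,f_2,f_3$ be the conjugates of $\chi(a),\chi(b),\chi(c)$. Then $f_1f_2f_3\,g(P) = 1$ wherever $P \neq r$, and $\E g = 0$.

\begin{proof}[Proof of Corollary \ref{cor}]
Rescale the forms so that $\ell_1+\ell_2+\ell_3 = 0$. Define $P(x,y,z) := Q(u,v)$, where $(u,v)$ is determined by
\[ \ell_1 = y-z, \qquad \ell_2 = z-x, \qquad \ell_3 = x-y. \]
It is enough to show that $P$ is not exceptional over $\C$. Indeed, identities of bounded degree modulo infinitely many primes would give an identity over $\C$. So Theorem \ref{main} then yields \eqref{main-eq} for all large $p$, and this is the estimate we want.

Let $Q_d$ be the leading form of $Q$. The leading form of $P$ is a product of $d$ distinct mixed linear forms, which rules out (E1) and (E3). If (E2) holds with $\deg h = k$, then $Q_d^k$ is annihilated by $\partial_x\partial_y\partial_z$. On binary forms of degree $dk$ this operator has a three-dimensional kernel, spanned by the $\ell_i^{dk}$. Thus
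\[ Q_d^k = \lambda_1\ell_1^{dk} + \lambda_2\ell_2^{dk} + \lambda_3\ell_3^{dk}. \]
By hypothesis $k \geq 2$, so the differential of the right-hand side vanishes at each zero of $Q_d$. At such a zero the three numbers $\lambda_i\ell_i^{dk-1}$ are equal. They are non-zero, since no $\ell_i$ vanishes there and some $\lambda_i$ is non-zero. This determines the ratios $|\ell_1|:|\ell_2|:|\ell_3|$. Together with $\ell_1+\ell_2+\ell_3 = 0$, it leaves at most two points of the projective line. But $Q_d$ has $d \geq 3$ distinct zeros, a contradiction.
\end{proof}

\emph{Colourings and dense sets.} Every $r$-colouring of a finite abelian group $\Gamma$ has a colour class containing $\gg_r |\Gamma|^2$ triples $(u,v,u+v)$. To see this, take boundedly many random elements $\gamma_i$, give the pair $i<j$ the colour of $\gamma_j-\gamma_i$, and apply Ramsey's theorem. Such a class has density $\gg_r 1$. Taking $\Gamma = \F_p$ and all four functions in Corollary \ref{cor} to be the indicator function of this class, we obtain $\gg_r p^2$ monochromatic quadruples $(u,v,u+v,Q)$ for large $p$. In the same way, the counting form of Roth's theorem \cite{varnavides} gives $\gg_\alpha p^2$ quadruples $(u,u+v,u+2v,Q)$ in any set of density $\alpha$. In each case $Q$ may be any polynomial satisfying the hypotheses of the corollary for the three forms concerned. The cubic $u^3+u^2v+v^3$ satisfies both sets of hypotheses.

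For the quadruples $(u,v,uv,Q)$ with this cubic, take $\Gamma = \F_p^*$ and apply Theorem \ref{main} to $P := Q(x/y,y/z)$. We must check that $P$ is not exceptional over $\C$. The field $\C(Q)$ is algebraically closed in $\C(u,v)$, since $Q$ is a squarefree form. It remains so in $\C(u,v,z) = \C(x,y,z)$, and (E1) fails. If (E2) held, every monomial $u^iv^j$ of $h(Q)$ would have $ij(i-j) = 0$; but $u^{3k-1}v$ occurs, where $k = \deg h$. Finally, $Q-r$ is squarefree for every $r \in \C$, and none of its factors is a polynomial in $u$, in $v$ or in $uv$ alone, as one sees from the leading forms. Its factors therefore give mixed factors of the numerator of $P-r$ of multiplicity one, and (E3) fails.

\begin{thebibliography}{99}

\bibitem{ac} N. Arala and S. Chow, \emph{Expansion properties of polynomials over finite fields}, arXiv:2403.03732.

\bibitem{bt} B. Bukh and J. Tsimerman, \emph{Sum-product estimates for rational functions}, Proc. London Math. Soc. \textbf{104} (2012), 1--26.

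\bibitem{cl} A. Chevalier and E. Levi, \emph{An algebraic hypergraph regularity lemma}, arXiv:2204.01158.

\bibitem{vds} L. van den Dries and K. Schmidt, \emph{Bounds in the theory of polynomial rings over fields. A nonstandard approach}, Invent. Math. \textbf{76} (1984), 77--91.

\bibitem{er} G. Elekes and L. R\'onyai, \emph{A combinatorial problem on polynomials and rational functions}, J. Combin. Theory Ser. A \textbf{89} (2000), 1--20.

\bibitem{kollar} J. Koll\'ar, \emph{Fundamental groups of rationally connected varieties}, Michigan Math. J. \textbf{48} (2000), 359--368.

\bibitem{lw} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem{peluse} S. Peluse, \emph{On the polynomial Szemer\'edi theorem in finite fields}, Duke Math. J. \textbf{168} (2019), 749--774.

\bibitem{rst} O. E. Raz and Z. Shem Tov, \emph{Expanding polynomials: a generalization of the Elekes--R\'onyai theorem to $d$ variables}, arXiv:1807.02238.

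\bibitem{schinzel} A. Schinzel, \emph{Polynomials with special regard to reducibility}, Cambridge University Press, 2000.

\bibitem{tao} T. Tao, \emph{Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets}, Contrib. Discrete Math. \textbf{10} (2015), 22--98.

\bibitem{varnavides} P. Varnavides, \emph{On certain sets of positive density}, J. London Math. Soc. \textbf{34} (1959), 358--360.

\end{thebibliography}

\end{document}
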